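# The optimal timescale and the sharp threshold for tipping resonance in a chaotically forced ice age model

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Quinn and Alkhayuon indicate that the Saltzman–Maasch ice age model, driven by the Lorenz system, is most likely to tip at an intermediate forcing timescale. We prove this resonance for small parameter paths near either Hopf curve of the model, including paths with no basin instability. Let $\mu$ be the decay rate of the base state and $\omega$ the Hopf frequency. For forcing amplitudes of order $\mu$, the finite-time tipping probability converges to a strictly increasing function of $\nu S(\nu)$, where $S$ is the power spectrum of the forcing and $\nu=\omega/\epsilon$ for the timescale ratio $\epsilon$. This identifies the optimal timescale. Over an infinite horizon, we find a sharp threshold amplitude of order $\mu^{3/2}$, set by the largest Fourier coefficient that a Lorenz orbit can sustain. Below it no forcing trajectory causes tipping, and above it almost every one does.

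## 1 Introduction

A multistable system can leave its base state because an input changes quickly, although no bifurcation is crossed. This is rate-induced tipping [2]. It is often diagnosed by basin instability, meaning that the base state at one parameter value lies outside its basin of attraction at another [3]. In two or more dimensions, tipping can also happen without basin instability [4].

Quinn and Alkhayuon [1] drove the planar Saltzman–Maasch model with the Lorenz system, run at a relative speed $\epsilon$. Their Monte Carlo experiments give a tipping probability that peaks at intermediate $\epsilon$, even on a path that is basin stable. They attribute the peaks to rational relations between the Hopf frequency and a Lorenz frequency, and support this with a linear calculation for sinusoidal forcing. They also assert, without proof, that all realisations tip eventually.

The related theory concerns other regimes. Ashwin, Newman and Römer [5] linked the onset of chaotic tipping near a fold to ergodic optimisation. Römer and Ashwin [6] located this onset for a scalar response as $\epsilon\to0$ and $\epsilon\to\infty$, and treated intermediate $\epsilon$ numerically. Deser et al. [7] studied a Kramers law for fast chaotic forcing. Gao et al. [8] exhibited resonant tipping under periodic forcing. We know of no earlier proof of the resonance in [1], or of a sharp threshold for chaotic tipping from a focus at finite $\epsilon$.

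Here we obtain both, for the classical Lorenz forcing, as the parameter path shrinks to a Hopf point.

- Theorem 1 and Corollary 1 determine the limiting curve of tipping probability against $\epsilon$. Its maximum is at $\epsilon=\omega/\nu_*$, where $\nu_*$ maximises $\nu S(\nu)$.
- Theorem 2 gives the threshold for eventual tipping, with its exact constant, at every $\epsilon\in(0,\infty)$. It also proves that tipping is almost sure above the threshold.

Several ingredients have precedents. That a weakly damped oscillator feels random forcing through the spectrum at its own frequency is classical in stochastic averaging [9]. We pass to the limit by the continuous-mapping method of Melbourne and Stuart [10]. The control problem behind Theorem 2 resembles the Hopf bifurcation with bounded noise [11], and adapting the phase of a drive to a nonlinear oscillator is the idea behind autoresonance [12]. Our main new step is to show that Lorenz orbits realise the optimal control, and that almost every orbit eventually does so.

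Section 2 sets up the problem and derives an amplitude equation. Sections 3 and 4 treat finite and infinite horizons, and Section 5 discusses the scope of the results. Two propositions about the Lorenz flow are proved in the appendices.

## 2 Methods

Throughout, $K$ and $c$ denote positive constants that may change from line to line.

### 2.1 The model and its Hopf points

The anomalies $I$ of ice mass and $C$ of atmospheric CO$_2$ satisfy [1, 13]

$$
\dot I=-I-C,\qquad \dot C=rC+pI+sI^2-CI^2,
$$

with $s>0$ fixed. Eliminating $C$ gives, also for time-dependent $p$ and $r$,

$$
\ddot I+(1-r+I^2)\dot I+I^3+sI^2+(p-r)I=0. \tag{1}
$$

The high and low ice states are the roots $I_*$ of $I_*^2+sI_*+p-r=0$. Their Hopf points are

$$
(p_H,r_H)=(1-sI_H,\;1+I_H^2).
$$

Here $I_H>0$ gives the Hopf curve of the high ice state, and $I_H<-s/2$ gives that of the low ice state. We fix one such point and a direction $(d_p,d_r)$ with $d_p\ne d_r$, and put

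$$
\omega=\sqrt{I_H(2I_H+s)},\qquad 
\ell=\frac{4I_H+s}{8(2I_H+s)},\qquad 
\kappa=\frac{|d_r-d_p|\,|I_H|}{\omega}. \tag{2}
$$

All three numbers are positive on both curves.

### 2.2 Chaotic forcing

Let $\phi_\tau$ be the flow of

$$
u_1'=10(u_2-u_1),\qquad u_2'=u_1(28-u_3)-u_2,\qquad u_3'=u_1u_2-\tfrac83u_3,
$$

and write $x(u)=u_1$. Let $U$ be a compact trapping region for the Lorenz attractor, and let $m$ be its physical (SRB) measure. By symmetry, $\int x\,dm=0$.

As in [1], the parameters move on a line segment:

$$
(p,r)=(p_0,r_0)+a\,x(\phi_{\epsilon t}u)\,(d_p,d_r),\qquad u\in U. \tag{3}
$$

The solution starts at the frozen base state for $t=0$. The centre $(p_0,r_0)$ is close to $(p_H,r_H)$, on the stable side, and the base state there has eigenvalues $-\mu\pm i\omega_0$ with $\mu>0$.

We use the following published consequences of Tucker's theorem [14]. See [15, Section 2] and [16, Section 2] for (L1) and (L2), [15, 17] for (L3), and [16, Section 1.1] and [18] for (L4).

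**(L1)** There are a compact $C^1$ cross-section $\Sigma$ and a $C^1$ submersion $\pi:\Sigma\to J=[-1,1]$. For $u,u'$ in one fibre $\Sigma_\xi$,
$$|\phi_\tau u-\phi_\tau u'|\le Ke^{-c\tau}\qquad(\tau\ge0).$$
For $\xi\neq0$, the first return time $R(\xi)\ge c$ is constant on $\Sigma_\xi$, and the return map $P$ sends $\Sigma_\xi$ into $\Sigma_{f(\xi)}$. Every orbit in $U$ that does not converge to the origin meets $\Sigma$ infinitely often. We call a $C^1$ curve $\gamma$ in $\Sigma$ with $\pi\gamma(\xi)=\xi$ a *transversal*. There is a transversal $\gamma_0$ defined on all of $J$.

**(L2)** The map $f$ is increasing on each half of $J\setminus\{0\}$, with $f(0^\pm)=\mp1$, $f(1)\in(0,1)$ and $f(-1)\in(-1,0)$. For some $\chi>0$, $(f^n)'\ge ce^{\chi n}$. On each half, both $\log f'$ and $R$ are a negative multiple of $\log|\xi|$ plus an $\alpha$-Hölder function. Every open interval has an iterate containing $(0,1)$.

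**(L3)** The measure $m$ is mixing. It is the suspension of an ergodic $P$-invariant probability measure $\hat m$ whose projection to $J$ is equivalent to Lebesgue measure. It has absolutely continuous conditional measures on pieces of unstable manifolds. These are $C^1$ curves that contract exponentially in backward time and are transverse to the plane spanned by the stable and flow directions.

**(L4)** Correlations of smooth observables decay exponentially. For a smooth real observable of mean zero, the Birkhoff sums under a time-$\tau$ map satisfy the invariance principle, with variance equal to the limit of the normalised second moments. (This is stated for $\tau=1$. Rescaling time preserves the hypotheses.)

By (L1), (L3) and Fubini's theorem, a subset of $U$ with positive $m$-measure or positive volume meets some curve $\phi_{-\sigma}\gamma$ in positive length, where $\gamma$ is a transversal and $\sigma\ge0$. We write $R_n=\sum_{k<n}R\circ f^k$.

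Two functions of frequency govern the results:

$$
S(\nu)=\int_{\mathbb R}e^{-i\nu\tau}\int x\cdot(x\circ\phi_\tau)\,dm\,d\tau,
\qquad
M(\nu)=\lim_{L\to\infty}\frac1L\max_{u\in U}\Big|\int_0^Le^{-i\nu\tau}x(\phi_\tau u)\,d\tau\Big|.
$$

The limit exists by subadditivity. The power spectrum $S$ describes typical orbits, whereas $M$ describes extreme ones.

By (L4), $S\ge0$ is real analytic on $\mathbb R$. It is not identically zero, since $x$ has positive variance. It also decays faster than any power, because $\nu^{2n}S(\nu)$ is the bounded spectrum of the $n$th time derivative of $x$.

### 2.3 Basin stability and tipping

Let $I_*$ be the base state at $(p_0,r_0)$ and put $v=I-I_*$. Equations (1) and (3) become

$$
\ddot v+2\mu\dot v+(\omega_0^2+\mu^2)v
=-(2I_*v+v^2)\dot v-(3I_*+s)v^2-v^3+ax\big[(d_r-d_p)(I_*+v)+d_r\dot v\big].
$$

The coordinate $v-i(\dot v+\mu v)/\omega_0$ diagonalises the left-hand side. We apply the usual near-identity Hopf normal form transformation, followed by multiplication by $\pm i$. This gives

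$$
\dot z=(-\mu+i\omega_0)z+c_0|z|^2z+O(|z|^4)+ax\big(\kappa_0+\kappa_1z+\kappa_2\bar z+O(|z|^2)\big). \tag{4}
$$

The coefficients and remainders are smooth in $(p_0,r_0)$, and $\kappa_0=|d_r-d_p||I_*|/\omega_0\to\kappa$. At the Hopf point, the standard formula [19, Section 3.4] gives

$$
\operatorname{Re}c_0=\frac18\Big(\frac{2I_H(3I_H+s)}{\omega^2}-1\Big)=\ell .
$$

So both Hopf curves are subcritical everywhere. We write $\ell(1+ib)$ for the value of $c_0$ at the Hopf point.

Fix a disc $N=\{|z|<\varrho_0\}$ on which (4) is valid and the $O(|z|^4)$ term is at most $\ell|z|^3/4$. We take the centre of the path so close to the Hopf point that $\operatorname{Re}c_0\ge3\ell/4$. For small $\mu$ and $a$, the modulus $|z|$ strictly increases on $\partial N$, for the forced system and for every frozen system on the path.

We define the *tipping time* $t_{\rm tip}$ as the first exit time from $N$. A solution that has left $N$ never returns, and the frozen basins of the base state lie in $N$. An exit therefore implies an escape with no subsequent rescue, which is the definition of tipping in [1].

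Along the path, the frozen decay rate is $\mu+O(a)$ and the base state moves by $O(a)$. Hence there is $\lambda_0>0$ such that the decay rate stays above $\mu/2$ whenever $a\le\lambda_0\mu$. By (4), each frozen basin then contains a disc of radius $c\sqrt\mu$ about its equilibrium. Thus, **for $a\le\lambda_0\mu$ and small $\mu$, the path crosses no bifurcation of the base state and has no basin instability.** If $a=o(\mu)$, each frozen basin contains the disc $|z|\le(1-o(1))\sqrt{\mu/\ell}$.

### 2.4 The amplitude equation

For a small scale $h>0$, set

$$
z=\sqrt{h/\ell}\;e^{i\omega_0t}Z,\qquad T=ht,\qquad
W(T)=a\kappa_0\sqrt{\ell/h}\int_0^{T/h}e^{-i\omega_0t}x(\phi_{\epsilon t}u)\,dt .
$$

While $z\in N$, equation (4) reads

$$
Z'=-\frac\mu hZ+\frac{c_0}{\ell}|Z|^2Z+W'+\frac ahx\big(\kappa_1Z+\kappa_2e^{-2i\omega_0t}\bar Z\big)+E_1+E_2, \tag{5}
$$

where

$$
|E_1|\le\min\{\tfrac14|Z|^3,\;K\sqrt h|Z|^4\},\qquad |E_2|\le K\tfrac ah\min\{|Z|,\;\sqrt h|Z|^2\}.
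$$

We compare (5) with

$$
Z_\infty(T)=Z_0+\int_0^T\big(-gZ_\infty+(1+ib)|Z_\infty|^2Z_\infty\big)\,dT'+W_\infty(T), \tag{6}
$$

where $W_\infty$ is continuous and $W_\infty(0)=0$. Let $\zeta\in(0,\infty]$ be the blow-up time of (6).

**Lemma 1.** *Consider a sequence of problems with $(p_0,r_0)\to(p_H,r_H)$, $h\to0$, $a=O(h)$, $\mu/h\to g$ and $Z(0)\to Z_0$. Suppose that*

$$
W\to W_\infty,\qquad a\int_0^{T/h}e^{-in\omega_0t}x(\phi_{\epsilon t}u)\,dt\to0\quad(n=0,2). \tag{7}
$$

*(a) If (7) holds uniformly on $[0,T_0]$ with $T_0<\zeta$, then $Z\to Z_\infty$ uniformly on $[0,T_0]$.*

*(b) If (7) holds uniformly on all bounded intervals, then $h\,t_{\rm tip}\to\zeta$.*

*Proof.* (a) Stop $Z$ when $|Z|$ reaches $1+\max_{[0,T_0]}|Z_\infty|$. Up to that time $Z-W$ has a uniformly bounded derivative, so the stopped functions $Z$ are equicontinuous. Approximating them by step functions and using (7), we see that the integrals of the $\kappa_1$ and $\kappa_2$ terms tend to zero. So do $E_1$ and $E_2$. Gronwall's inequality gives the convergence, and the stopping level is eventually not reached.

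(b) Part (a) gives $\liminf h\,t_{\rm tip}\ge\zeta$. Suppose $\zeta<\infty$. The functions $W$ are uniformly bounded on $[0,\zeta+1]$. There, while $z\in N$, the function $Y=Z-W$ satisfies

$$
|Y|'\ge\tfrac34|Y|^3-\tfrac14|Y|^3-K(|Y|^2+1)\ge\tfrac14|Y|^3
$$

once $|Y|$ is large. For any large $\varrho$, part (a) gives a time before $\zeta$ at which eventually $|Y|>\varrho$. The inequality then forces an exit from $N$ within a further time $2/\varrho^2$. Let $\varrho\to\infty$. ∎

The same proof shows that $\zeta$ depends continuously on $W_\infty$.

## 3 Finite horizons: resonance in the tipping probability

Let $B$ be a complex Brownian motion whose real and imaginary parts are independent and standard. Define

$$
\Psi(D,\theta)=\mathbb P(\zeta\le\theta)
$$

for equation (6) with $g=1$, $Z_0=0$ and $W_\infty=\sqrt D\,B$. By Itô's formula, $q=|Z_\infty|^2$ solves

$$
dq=(2q^2-2q+2D)\,dT+2\sqrt{Dq}\;d\beta,\qquad q(0)=0, \tag{8}
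$$

for a real Brownian motion $\beta$. So $\Psi$ does not depend on any parameter of the model.

**Theorem 1.** *Fix $\epsilon,\lambda,\theta>0$. Let $(p_0,r_0)$ approach the Hopf point from the stable side along a line transverse to the Hopf curve, and let $a=\lambda\mu$. Then*

$$
m\{u:\ t_{\rm tip}\le\theta/\mu\}\longrightarrow\Psi\big(D(\epsilon),\theta\big),
\qquad
D(\epsilon)=\frac{\lambda^2\kappa^2\ell}{2\epsilon}\,S\Big(\frac\omega\epsilon\Big). \tag{9}
$$

*The function $\Psi$ is continuous and strictly increasing in $D$. It satisfies $\Psi(D,\theta)\le2D\theta$, and $0<\Psi<1$ for $D>0$.*

### 3.1 The limiting process

The following statement is proved in Appendix B.

**Proposition 1.** *Let $\nu>0$ and let $u$ have law $m$. As $L\to\infty$, the process*

$$
B_L(T)=L^{-1/2}\int_0^{LT}e^{-i\nu\tau}x(\phi_\tau u)\,d\tau
$$

*converges in law to $\sqrt{S(\nu)/2}\,B$, for the topology of uniform convergence on bounded intervals.*

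*Proof of Theorem 1.* **Convergence.** Take $h=\mu$, $\nu=\omega/\epsilon$ and $L=\epsilon/\mu$. The quotient $\Delta=(\omega_0-\omega)/\mu$ has a finite limit, and

$$
W(T)=\lambda\kappa_0\sqrt{\ell/\epsilon}\int_0^Te^{-i\Delta T'}\,dB_L(T').
$$

Integrating by parts shows that this is a continuous function of $(\Delta,B_L)$. Deterministic rotation of its increments preserves the law of $B$. Hence $W$ converges in law to $\sqrt{D(\epsilon)}\,B$.

The other two expressions in (7) are uniformly Lipschitz in $T$, and by (L4) their second moments are $O(\mu)$. They therefore tend to zero in probability, uniformly on bounded intervals. Also $Z(0)=O(\sqrt\mu)$.

These data determine the forcing, and hence the solution. Skorokhod's representation theorem and Lemma 1(b) now show that $\mu\,t_{\rm tip}\to\zeta$ in law.

**No atoms.** If $D=0$, then $\zeta=\infty$, so let $D>0$. For each starting point $Z_0$, the probability $\mathbb P_{Z_0}(\zeta=T)$ is nonzero for only countably many $T$. By Fubini's theorem, there is $T_1\in(0,\theta)$ such that $\mathbb P_{Z_0}(\zeta=\theta-T_1)=0$ for almost every $Z_0$.

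On $\{\zeta>T_1\}$, the law of $Z_\infty(T_1)$ is absolutely continuous, by Girsanov's theorem and localisation. The Markov property gives $\mathbb P(\zeta=\theta)=0$. This proves (9). Since $\zeta$ is continuous in $W_\infty$, it also proves that $\Psi$ is continuous.

**Monotonicity.** Given $T_1>0$, choose a smooth path from $0$ that agrees near $T_1$ with an unforced solution blowing up at $T_1$. Equation (6) then defines a continuous $W_\infty$ with $\zeta=T_1$. Wiener measure has full support and $\zeta$ is continuous, so $\zeta$ lies in any given open time interval with positive probability. Thus $0<\Psi<1$ for $D>0$, and $\Psi$ is strictly increasing in $\theta$.

Now let $0<D_1<D_2$ and $k=\sqrt{D_2/D_1}$. If $q$ solves (8) with $D_1$, then $\tilde q(T)=kq(kT)$ solves

$$
d\tilde q=(2\tilde q^2-2k\tilde q+2D_2)\,dT+2\sqrt{D_2\tilde q}\;d\tilde\beta .
$$

Since $k>1$, this drift is at most that of (8) with $D_2$. The comparison theorem for scalar diffusions [20, Chapter VI] gives

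$$
\Psi(D_2,\theta)\ge\Psi(D_1,k\theta)>\Psi(D_1,\theta).
$$

Finally, the drift in (8) is at most $2D$ on $[0,1]$. By optional stopping, $q$ reaches $1$ before time $\theta$ with probability at most $2D\theta$. ∎

### 3.2 The optimal timescale

Let $\mathcal E=\{\epsilon>0:S(\omega/\epsilon)=0\}$. Since $S$ is analytic, $\mathcal E$ is finite in every interval $[\epsilon_0,\infty)$ with $\epsilon_0>0$.

**Corollary 1.** *The limiting tipping probability is continuous in $\epsilon$, positive outside $\mathcal E$, and tends to zero as $\epsilon\to0$ and as $\epsilon\to\infty$. Its local and global maxima are exactly the points*

$$
\epsilon=\omega/\nu_*,
$$

*where $\nu_*$ is respectively a local or global maximiser of $\nu S(\nu)$ on $(0,\infty)$.*

*Proof.* With $\nu=\omega/\epsilon$, the quantity $D(\epsilon)$ is a positive constant times $\nu S(\nu)$. This function is continuous and vanishes in the limits $\nu\to0$ and $\nu\to\infty$. Apply Theorem 1. ∎

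For $\lambda\le\lambda_0$, this is a resonance with no bifurcation crossing and no basin instability. The frequency $\nu_*$ depends only on the forcing. It is the same for both ice states and for all path directions, amplitudes $\lambda$ and horizons $\theta$. In this limit, a rational relation between frequencies can produce a peak only if it coincides with a peak of $\nu S(\nu)$.

The simulations in [1] use a horizon proportional to $1/\epsilon$. For that convention, (9) gives the curve $\Psi(D(\epsilon),\theta/\epsilon)\le2\theta D(\epsilon)/\epsilon$. This also vanishes at both ends, so it too has an interior maximum.

## 4 Infinite horizon: the threshold for tipping

**Theorem 2.** *Consider a sequence of problems in which $(p_0,r_0)$ approaches the Hopf point from the stable side and*

$$
a\to0,\qquad \epsilon\to\epsilon_*\in(0,\infty),\qquad a/\mu^{3/2}\to A\in[0,\infty].
$$

*Define*

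$$
A_c=\frac{2}{3\sqrt{3\ell}\;\kappa\,M(\omega/\epsilon_*)}\in(0,\infty]. \tag{10}
$$

*For all sufficiently late members of the sequence, the following statements hold.*

*(i) If $A<A_c$, then for every $u\in U$ the solution stays in the frozen basin of the base state for all $t\ge0$.*

*(ii) If $A>A_c$, then $t_{\rm tip}<\infty$ for almost every $u\in U$, with respect to both $m$ and volume.*

We write $\nu=\omega/\epsilon_*$ in the proof. In both parts we shall have $a/h\to0$, so the second condition in (7) is automatic.

### 4.1 Tracking below the threshold

Take $h=\mu$. We claim that, late in the sequence, every solution with $|Z(0)|\le1/\sqrt3$ satisfies

$$
|Z|\le\tfrac23\ \text{ on }[0,1],\qquad |Z(1)|\le1/\sqrt3,
$$

whatever the value of $u\in U$.

Otherwise, take a subsequence of counterexamples. The functions $W$ are uniformly Lipschitz, so we may assume that $W\to W_\infty$ and $Z(0)\to Z_0$.

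Split the integral defining $W$ into windows of a fixed length $L$ in Lorenz time. On each window, $\omega_0/\epsilon$ can be replaced by $\nu$ at the cost of a constant phase and an error $o(1)$. Passing to the limit and then letting $L\to\infty$ gives

$$
|W_\infty'|\le A\kappa\sqrt\ell\,M(\nu)<\frac2{3\sqrt3}\quad\text{almost everywhere}.
$$

Hence $|Z_\infty|'\le-|Z_\infty|+|Z_\infty|^3+|W_\infty'|$ is bounded above by a negative constant near $|Z_\infty|=1/\sqrt3$. It follows that $|Z_\infty|\le1/\sqrt3$ on $[0,1]$, with strict inequality at $T=1$. This contradicts Lemma 1(a), and the claim follows.

Our initial condition has $Z(0)\to0$, and $U$ is forward invariant. Iterating the claim gives $|Z|\le2/3$ for all time. By Section 2.3, this disc lies in every frozen basin. This proves (i). ∎

### 4.2 Almost sure tipping above the threshold

The frequency of the response changes with its amplitude, so the most effective forcing must keep adjusting its phase. The next result, proved in Appendix A, shows that Lorenz orbits can do this with no loss of Fourier amplitude.

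**Proposition 2.** *Let $\nu>0$.*

*(a) Suppose $M(\nu)>0$. Let $\nu_j\to\nu$, $L_j\to\infty$ and $\xi_*\in J$, and let $\psi$ be a continuous real function on $[0,T_0]$. There are $w_j\to\xi_*$ such that, for any $u_j\in\Sigma_{w_j}$,*

$$
\frac1{L_j}\int_0^{L_jT}e^{-i\nu_j\tau}x(\phi_\tau u_j)\,d\tau\longrightarrow M(\nu)\int_0^Te^{i\psi(T')}\,dT'
\quad\text{uniformly on }[0,T_0].
$$

*(b) If $S(\nu)>0$, then $M(\nu)>0$.*

We also use Lemma 2 of Appendix A. It provides arbitrarily large *good times* at which a small interval around a typical $\xi$ is stretched to a fixed size with bounded distortion.

*Proof of Theorem 2(ii).* Take $h=(a\kappa\sqrt\ell)^{2/3}$ and index the sequence by $j$. Then $\mu/h\to g=(A\kappa\sqrt\ell)^{-2/3}$, and

$$
W(T)=\frac{\kappa_0}{\kappa}\frac1{L_j}\int_0^{L_jT}e^{-i\nu_j\tau}x(\phi_\tau u)\,d\tau,\qquad L_j=\frac\epsilon h,\quad\nu_j=\frac{\omega_0}{\epsilon}.
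$$

The assumption $A>A_c$ is equivalent to

$$
M(\nu)>\frac{2g^{3/2}}{3\sqrt3}=\max_{\varrho\ge0}\,(g\varrho-\varrho^3). \tag{11}
$$

Call a solution that never leaves $N$ a *survivor*. As $W'$ is uniformly bounded, (5) gives $\varrho_1$, independent of $j$, such that $|Z|'\ge|Z|^3/4$ whenever $|Z|\ge\varrho_1$ and $z\in N$. Survivors therefore satisfy $|Z|\le\varrho_1$ at all times.

Suppose that survivors have positive measure for infinitely many $j$.

**Step 1: survivors over a whole interval.** Fix $\delta$ with $\hat m(G_\delta)>0$, where $G_\delta$ is defined in Appendix A. The constants $K,c,\delta'$ below do not depend on $j$.

For a fixed large $j$, there are a transversal $\gamma$ and $\sigma\ge0$ such that the set $E$ of those $\xi$ for which $u=\phi_{-\sigma}\gamma(\xi)$ gives a survivor has positive length. Let $z_\xi(\tau)$ be the response in Lorenz time, with $\tau=0$ when the forcing is at $\gamma(\xi)$.

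Choose a density point $\xi$ of $E$ with infinitely many $\delta$-good times $n$. Let $J_n\ni\xi$ be the intervals of Lemma 2, and let $\xi'\in E\cap J_n$. Both responses are $O(\sqrt h)$, so (4) gives

$$
\frac d{d\tau}|z_\xi-z_{\xi'}|\le Kh\,|z_\xi-z_{\xi'}|+Ka\,|\phi_\tau\gamma(\xi)-\phi_\tau\gamma(\xi')| .
$$

The difference at $\tau=0$ is $O(e^{-\chi n})$, with a constant that may depend on $j$, $\gamma$ and $\sigma$. Also $R_n(\xi)\le n/\delta$. Since $h$ is small, Gronwall's inequality and Lemma 2(c) bound the difference at time $R_n(\xi)$ by $Ka+o(1)$ as $n\to\infty$.

Now $|dz_{\xi'}/d\tau|\le K\sqrt h$, so Lemma 2(b) yields

$$
\big|z_{\xi'}(R_n(\xi'))-z_\xi(R_n(\xi))\big|\le Ka+K\sqrt h\,|f^n\xi'-f^n\xi|^\alpha+o(1). \tag{12}
$$

Along a subsequence of $n$, we have $f^n\xi\to\xi_j$ and $\sqrt{\ell/h}\,z_\xi(R_n(\xi))\to Z_j$, with $|Z_j|\le\varrho_1$. By the density property and bounded distortion, $f^n(E\cap J_n)$ has relative measure tending to one in the interval of radius $\delta'$ about $f^n\xi$.

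Consequently, every $w$ with $|w-\xi_j|<\delta'$ is a limit of points $f^n\xi_n'$ with $\xi'_n\in E\cap J_n$. Restart these survivors at their $n$th return to $\Sigma$ and take a limit. By (12), we obtain a survivor with initial data

$$
u\in\Sigma_w,\qquad |Z(0)-Z_j|\le K\big(h+|w-\xi_j|^\alpha\big). \tag{13}
$$

**Step 2: one of these survivors must tip.** Along a subsequence of $j$, we have $\xi_j\to\xi_*$ and $Z_j\to Z_0$. Solve

$$
\varrho'=-g\varrho+\varrho^3+M(\nu),\qquad \psi'=b\varrho^2,\qquad \varrho(0)e^{i\psi(0)}=Z_0,\quad \varrho(0)\ge0 .
$$

By (11), $\varrho$ reaches $\varrho_1+1$ at a finite time $T_0$. The function $\varrho e^{i\psi}$ solves (6) with $W_\infty'=M(\nu)e^{i\psi}$.

Take $w_j\to\xi_*$ from Proposition 2(a), and take the survivors (13) with $w=w_j$. Their initial values tend to $Z_0$, and $W\to W_\infty$ on $[0,T_0]$. Lemma 1(a) gives $|Z(T_0)|\to\varrho_1+1$, which contradicts $|Z|\le\varrho_1$. ∎

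### 4.3 Consequences

**Corollary 2.** *In the setting of Theorem 1, let $\epsilon\notin\mathcal E$. For all sufficiently small $\mu$, almost every forcing trajectory causes tipping.*

*Proof.* Here $A=\infty$, and $A_c<\infty$ by Proposition 2(b). ∎

Thus, for small paths, every fixed timescale outside $\mathcal E$ leads to tipping, however slow or fast it is. The decay of the resonance curve on both sides is a finite-time effect. When $A_c<\infty$, the threshold $A_c\mu^{3/2}$ is smaller, by a factor of order $\sqrt\mu$, than any amplitude at which basin instability can occur.

Formula (10) also gives explicit safe amplitudes. Every invariant measure of the Lorenz system satisfies $\int x^2\le\frac83\cdot27=72$ [21]. In the variational formula (14) below, the angle is uniformly distributed, so the Cauchy–Schwarz inequality gives $M(\nu)\le6$. Integration by parts also gives $M(\nu)\le\max_U|u_1'|/\nu$. Hence

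$$
A_c\ge\frac1{9\sqrt{3\ell}\,\kappa}\ \text{ at every timescale},\qquad A_c\to\infty\ \text{ as }\epsilon_*\to0 .
$$

For example, the first path in [1] has $s=0.8$, $r=1.2$ and direction $(1,0)$. At the Hopf point on that line, (2) gives $\omega\approx0.8705$, $\ell\approx0.191$ and $\kappa\approx0.514$. So $A_c\approx1.71/M(\omega/\epsilon_*)$.

## 5 Conclusions

Near either Hopf curve, the resonance observed in [1] can be proved, and it needs no basin instability. The probability of tipping within a fixed number of decay times is determined by the power spectrum $S$. Whether tipping ever happens is determined by the extreme Fourier amplitude $M$.

The proofs use the ice age model only through (4). They apply equally to a smooth planar system that is affine in its forced parameters and has a nondegenerate subcritical Hopf point with $\kappa>0$.

The results are asymptotic. We give no rate of convergence, so they do not certify the curves computed in [1] for particular finite paths. The convergence in Theorem 1 is pointwise in $\epsilon$. We have not evaluated $\nu_*$ or $M$, or shown that $\mathcal E$ is empty. We prove irreversible departure from the base state, but do not identify the state reached afterwards.

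Corollary 1 nevertheless makes a prediction with no fitted parameters: the optimal values of $\epsilon$ at different Hopf points are proportional to the Hopf frequencies $\sqrt{I_H(2I_H+s)}$.

## Appendix A. Prescribing the phase of a Lorenz orbit

The good times below are a variant of hyperbolic times [22]. Gluing of well-behaved Lorenz orbit segments also appears in [23]. Here we need, in addition, to prescribe the time at which each segment starts.

**Good times.** Put $d(\xi)=\operatorname{dist}(\xi,\{-1,0,1\})$. Let $K_0$ be a Lipschitz constant of the Lorenz vector field on the convex hull of $U$. Choose $K_1$ with $R(\xi)\le K+K_1\big|\log|\xi|\big|$, and fix $\beta_0>0$ with $\beta_0\le\chi/2$ and $K_0K_1\beta_0\le\chi/4$.

Call $n$ *$\delta$-good* for $\xi$ if the points $\xi_k=f^{n-k}\xi$ satisfy

$$
d(\xi_k)\ge\delta e^{-\beta_0k},\qquad R(\xi_1)+\dots+R(\xi_k)\le k/\delta\qquad(0\le k\le n).
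$$

Let $G_\delta$ be the set of points $u\in\Sigma$ on the attractor for which these inequalities hold for all $k\ge0$, with $\xi_k=\pi P^{-k}u$. If $P^nu\in G_\delta$, then $n$ is $\delta$-good for $\pi u$.

Any ergodic measure of the flow on $U$, other than the point mass at the origin, induces an ergodic measure on $\Sigma$ for which $R$ is integrable. By (L2), $1-|f\xi|\ge c|\xi|$, so $\log d$ is integrable too. Birkhoff's theorem for $P^{-1}$ shows that $G_\delta$ has positive measure for small $\delta$. In particular, if $\hat m(G_\delta)>0$, then Lebesgue almost every $\xi$ has infinitely many $\delta$-good times.

**Lemma 2.** *For each $\delta$ there are $\delta',K,c>0$ with the following property. If $n$ is $\delta$-good for $\xi$, then $f^n$ maps an interval $J_n\ni\xi$ diffeomorphically onto the interval of radius $\delta'$ about $f^n\xi$. For $\xi'\in J_n$:*

*(a) $|\xi'-\xi|\le\min\{Ke^{-\chi n},d(\xi)/2\}$, and $K^{-1}\le(f^n)'(\xi')/(f^n)'(\xi)\le K$;*

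*(b) $|R_n(\xi')-R_n(\xi)|\le K|f^n\xi'-f^n\xi|^\alpha$;*

*(c) for any transversal $\gamma$ defined on $J_n$, and $n$ large in terms of its Lipschitz constant,*

$$
|\phi_\tau\gamma(\xi')-\phi_\tau\gamma(\xi)|\le Ke^{-c(R_n(\xi)-\tau)}\qquad(0\le\tau\le R_n(\xi)).
$$

*Proof.* Pull the interval back one step at a time. After $k$ steps its radius is at most $K\delta'e^{-\chi k}$. Since $f'\ge c$, the image of the interval of radius $d(\xi_{k+1})/2$ about $\xi_{k+1}$ contains the interval of radius $\frac c2\delta e^{-\beta_0(k+1)}$ about $\xi_k$. For small $\delta'$, the construction therefore continues for all $n$ steps.

Writing $\xi_k'=f^{n-k}\xi'$, we obtain

$$
|\xi_k'-\xi_k|\le\min\{Ke^{-\chi k}|\xi'_0-\xi_0|,\ d(\xi_k)/2\}.
$$

By (L2), the values of $\log f'$, and those of $R$, at these two points differ by at most

$$
K\big(|\xi'_k-\xi_k|/|\xi_k|\big)^\alpha\le Ke^{-\alpha\chi k/2}|\xi_0'-\xi_0|^\alpha .
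$$

Summing proves (a) and (b). It also gives $|R_{n-l}(\xi')-R_{n-l}(\xi)|\le Ke^{-\alpha\chi l/2}$ for $l\le n$.

For (c), choose $k\ge1$ with $R_{n-k}(\xi)\le\tau\le R_{n-k+1}(\xi)$. As $R_n(\xi)-\tau\le k/\delta$, it suffices to bound the distance by $Ke^{-ck}$. Put $\beta_1=\chi/(4K_0)$.

If $\tau\le\beta_1k$, Gronwall's inequality bounds the distance by $K\operatorname{Lip}(\gamma)e^{-\chi n+\chi k/4}$. This is at most $e^{-\chi k/4}$ for large $n$.

Otherwise, let $l\ge k$ be the least index with $R_{n-l}(\xi)\le\tau-\beta_1k$, and put $\sigma=\tau-R_{n-l}(\xi)$. Then $\beta_1k\le\sigma\le\beta_1k+R(\xi_l)$, so $e^{K_0\sigma}\le Ke^{\chi l/2}$ by the choice of $\beta_0$.

By (L1) and the bound on the return times, $\phi_\tau\gamma(\xi)$ and $\phi_\tau\gamma(\xi')$ are within $Ke^{-c\beta_1k}+Ke^{-\alpha\chi l/2}$ of $\phi_\sigma\gamma_0(\xi_l)$ and $\phi_\sigma\gamma_0(\xi_l')$, respectively. The last two points are within $Ke^{K_0\sigma}e^{-\chi l}\le Ke^{-\chi l/2}$ of each other. ∎

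**Lemma 3.** *Let $O\subset J$ be an open interval, $Q\subset(-1,1)$ a compact set, and $\eta>0$. There is $\tau_0$ such that, for all $w\in Q$ and $\tau\ge\tau_0$, some $\xi\in O$ and $n\ge1$ satisfy $f^n\xi=w$ and $|R_n(\xi)-\tau|\le\eta$.*

*Proof.* Fix $\delta$ with $\hat m(G_\delta)>0$. Choose an open interval $O_0$ with $\hat m(G_\delta\cap\pi^{-1}O_0)>0$, so short that $|O_0|<\delta'$ and $K|O_0|^\alpha\le\eta/4$. Let $O'$ be the middle third of $O$.

Apply mixing to the flow boxes of length $\eta/4$ over $\pi^{-1}O'$ and over $G_\delta\cap\pi^{-1}O_0$. For every large $\tau$, this gives $\xi\in O'$ and a $\delta$-good time $n$ with $f^n\xi\in O_0$ and $|R_n(\xi)-\tau|\le\eta/4$. Since $n\ge\delta R_n(\xi)$ is large, $J_n\subset O$. By Lemma 2(b), every point of $O_0$ has a preimage in $O$ with travel time within $\eta/2$ of $\tau$.

By (L2), an iterate of $O_0$ contains $(0,1)$, and the next iterate contains $(-1,0]$. So each $w\in Q$ has a preimage in $O_0$. The corresponding inverse branch is continuous near $w$, and its travel time varies by less than $\eta/2$ on a neighbourhood of $w$. Cover $Q$ by finitely many such neighbourhoods and compose the two connections. ∎

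**Proof of Proposition 2.** Fix $\delta$ and $\eta\in(0,1)$. A *block* is an orbit segment from a point $u\in G_\delta$ to a point $P^nu\in G_\delta$. Write

$$
\xi=\pi u,\qquad\tau_*=R_n(\xi),\qquad F=\int_0^{\tau_*}e^{-i\nu\tau}x(\phi_\tau u)\,d\tau .
$$

We only use blocks long enough for Lemma 2(c) to apply to $\gamma_0$.

*Repeating a block with prescribed phases.* Choose $\delta''\le\delta'$ with $K(\delta'')^\alpha\le\eta$. There is a finite family of open intervals such that every interval of radius $\delta''$ in $J$ contains one of them. Apply Lemma 3 to this family, with $Q=\{|w|\le1-\delta/2\}$. We obtain a common $\tau_0\ge1$ that does not depend on the block. Note that $J_n\subset Q$ by Lemma 2(a).

Put $\Pi=\tau_*+\tau_0+4\pi/\nu+2$, and let $O$ be any open interval in $J$. For large $j$ and $k_0\le k\le L_jT_0/\Pi$, choose times $t_k\in[k\Pi,k\Pi+4\pi/\nu]$ with

$$
e^{-i\nu_jt_k}F=|F|\,e^{i\psi(k\Pi/L_j)} .
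$$

Here $k_0$ is fixed so that $k_0\Pi-2$ exceeds the time in Lemma 3 for $O$.

We build an orbit backwards, starting from $\xi$ labelled with the last of these times. Suppose we have a point of $J_n$ whose label $t$ is within $2\eta$ of $t_{k+1}$.

1. Lemma 3 gives a preimage within $\delta''$ of $f^n\xi$, with travel time within $\eta$ of $t-t_k-\tau_*$.
2. We pull this point back to $J_n$. By Lemma 2(b), this takes a time within $\eta$ of $\tau_*$.
3. We label the new point with $t$ minus the total travel time. This label is within $2\eta$ of $t_k$.

The timing errors therefore do not accumulate. After reaching $k_0$, use Lemma 3 once more to find a preimage $w_j\in O$ whose travel time is within $\eta$ of the current label.

Every orbit from $\Sigma_{w_j}$ now crosses $\pi^{-1}J_n$ within $3\eta$ of each $t_k$. By (L1) and Lemma 2(c), at time $\tau\le\tau_*$ after such a crossing it is within $K(e^{-c\tau}+e^{-c(\tau_*-\tau)})$ of the block. This passage contributes

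$$
|F|e^{i\psi(k\Pi/L_j)}+O(\eta|F|+1)+o(1)
$$

to the Fourier integral, as $j\to\infty$. The rest of each period contributes $O(\tau_0)$. Summing gives

$$
\limsup_{j\to\infty}\sup_{T\le T_0}\left|\frac1{L_j}\int_0^{L_jT}e^{-i\nu_j\tau}x(\phi_\tau u_j)\,d\tau-\frac{|F|}{\Pi}\int_0^Te^{i\psi}\right|
\le KT_0\,\frac{\eta|F|+\tau_0}{\Pi}, \tag{$*$}
$$

where $K$ depends only on $\delta$ and $\nu$.

*Part (a).* Consider the semiflow $(u,\vartheta)\mapsto(\phi_\tau u,\vartheta+\nu\tau)$ on $U\times S^1$. The largest long-time average of a continuous function equals its largest integral against an invariant probability measure, and an ergodic measure attains it [24]. Hence

$$
M(\nu)=\max_{\tilde m\ \text{ergodic}}\int x(u)\cos\vartheta\;d\tilde m. \tag{14}
$$

Let $m'$ be the projection of a maximising measure to $U$. It is ergodic, and it is not the point mass at the origin, because $M(\nu)>0$. By Birkhoff's theorem and the definition of $M$,

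$$
L^{-1}\Big|\int_0^Le^{-i\nu\tau}x(\phi_\tau u)\,d\tau\Big|\to M(\nu)
$$

for $m'$-almost every $u$. This property is invariant under the flow.

Choose $\delta$ so that $G_\delta$ has positive measure for the measure induced by $m'$ on $\Sigma$. Recurrence gives blocks with $\tau_*\to\infty$ and $|F|/\tau_*\to M(\nu)$. For these blocks, $|F|/\Pi\to M(\nu)$ and $\tau_0/\Pi\to0$. So $(*)$ gives the required limit up to an error $O(\eta)$. A diagonal argument, with $\eta\to0$ and $O$ shrinking to $\xi_*$, proves (a).

*Part (b).* Choose $\delta$ with $\hat m(G_\delta)>0$, and suppose that $|F|$ is bounded over all blocks. Then

$$
\Big|\int_0^Le^{-i\nu\tau}x(\phi_\tau u)\,d\tau\Big|\le K\big(1+t^+(u)+t^-(\phi_Lu)\big),
$$

where $t^+$ is the time until the next visit to $G_\delta$, and $t^-$ is the time since the previous one. Both are finite $m$-almost everywhere. By invariance of $m$, these integrals form a tight family as $L\to\infty$. This contradicts Proposition 1 when $S(\nu)>0$.

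We can therefore choose $\eta$ with $K\eta\le1/4$, and then a long block with $|F|>4K\tau_0$. Taking $\psi=0$, $\nu_j=\nu$ and $T_0=1$ in $(*)$ gives $M(\nu)\ge|F|/(2\Pi)>0$. ∎

## Appendix B. The invariance principle at a fixed frequency

We prove Proposition 1. Let

$$
\Phi=\phi_{2\pi/\nu},\qquad V=\int_0^{2\pi/\nu}e^{-i\nu\tau}\,x\circ\phi_\tau\,d\tau .
$$

The map $\Phi$ is ergodic by (L3), and $V$ is smooth with mean zero. Up to $O(L^{-1/2})$, the process $B_L$ is the normalised Birkhoff sum of $V$ under $\Phi$. Decay of correlations gives

$$
\mathbb E|B_L(T)|^2\to TS(\nu),\qquad \mathbb E\,B_L(T)^2\to0 .
$$

Apply (L4) to each real linear functional of $V$. The processes $B_L$ are then tight, and $B_L(T)$ converges in law to the rotation-invariant Gaussian $\mathcal N_T$ with second moment $TS(\nu)$. It remains to show that increments are asymptotically independent.

**Convergence on unstable manifolds.** Let $\rho$ be an absolutely continuous probability measure on $J$. Reweight $\hat m$ by a function of $\pi u$ so that $\pi u$ has law $\rho$. Let $\sigma$ be independent of $u$ and uniform on a short interval $[0,\eta]$. The law of $\phi_\sigma u$ is absolutely continuous with respect to $m$.

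Eagleson's theorem [25] says that a distributional limit of normalised Birkhoff sums of an ergodic map persists under such a change of measure. So $B_L(T)$, evaluated at $\phi_\sigma u$, converges to $\mathcal N_T$. By (L1),

$$
B_L(T)(\phi_\sigma u)=e^{i\nu\sigma}B_L(T)\big(\gamma_0(\pi u)\big)+O(L^{-1/2}).
$$

Letting $\eta\to0$ shows that $B_L(T)\circ\gamma_0\to\mathcal N_T$ under $\rho$.

This holds for every such $\rho$, and $\mathcal N_T$ is rotation invariant. The limit is therefore unchanged if we multiply by a measurable phase depending on $\xi$, as one sees by approximating the phase with simple functions.

Up to a null set, a typical piece of unstable manifold is a countable union of arcs $\xi\mapsto\phi_{-\sigma(\xi)}\gamma(\xi)$, with $\gamma$ a transversal. On each arc,

$$
B_L(T)=e^{-i\nu\sigma(\xi)}B_L(T)(\gamma_0(\xi))+o(1).
$$

Let $\mathcal F$ be the $\sigma$-algebra of a measurable partition into such pieces. By (L3), for every bounded Lipschitz function $H$,

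$$
\mathbb E\big[H(B_L(T))\mid\mathcal F\big]\to\int H\,d\mathcal N_T\quad m\text{-almost everywhere}. \tag{15}
$$

**Independence from the past.** Let $H_L^-$ be a fixed bounded Lipschitz function of finitely many normalised increments over negative times. Two points of the same unstable piece converge exponentially in backward time, so their values of $H_L^-$ differ by $o(1)$. Dominated convergence gives $H_L^--\mathbb E[H_L^-\mid\mathcal F]\to0$ in $L^1$. With (15), this yields

$$
\mathbb E\big[H_L^-\,H(B_L(T))\big]-\mathbb E[H_L^-]\int H\,d\mathcal N_T\to0 .
$$

Shifting time by iterates of $\Phi$ preserves both $m$ and the factor $e^{-i\nu\tau}$. Induction on the number of increments now gives the finite-dimensional distributions of $\sqrt{S(\nu)/2}\,B$. ∎

## References

1. C. Quinn and H. Alkhayuon. Tipping resonance in a chaotically forced ice age model. arXiv:2603.15043, 2026.
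2. P. Ashwin, S. Wieczorek, R. Vitolo and P. Cox. Tipping points in open systems: bifurcation, noise-induced and rate-dependent examples in the climate system. *Phil. Trans. R. Soc. A* 370, 2012.
3. P. E. O'Keeffe and S. Wieczorek. Tipping phenomena and points of no return in ecosystems: beyond classical bifurcations. *SIAM J. Appl. Dyn. Syst.* 19, 2020.
4. C. Kiers and C. K. R. T. Jones. On conditions for rate-induced tipping in multi-dimensional dynamical systems. *J. Dyn. Differ. Equ.* 32, 2020.
5. P. Ashwin, J. Newman and R. Römer. Contrasting chaotic and stochastic forcing: tipping windows and attractor crises. arXiv:2405.11680, 2024.
6. R. Römer and P. Ashwin. The effect of timescale separation on the tipping window for chaotically forced systems. arXiv:2504.12530, 2025.
7. J. Deser, R. Römer, N. Boers and C. Kuehn. Chaotic Kramers' law: Hasselmann's program and AMOC tipping. arXiv:2505.18904, 2025.
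8. S. Gao, S. Poloni, H. Wang and M. Lewis. Frequency-induced tipping: resonance-driven tipping in a threshold predator-prey system. arXiv:2610.39113, 2026.
9. R. Z. Khas'minskii. A limit theorem for the solutions of differential equations with random right-hand sides. *Theory Probab. Appl.* 11, 1966.
10. I. Melbourne and A. M. Stuart. A note on diffusion limits of chaotic skew-product flows. *Nonlinearity* 24, 2011.
11. R. Botts, A. J. Homburg and T. Young. The Hopf bifurcation with bounded noise. *Discrete Contin. Dyn. Syst.* 32, 2012.
12. J. Fajans and L. Friedland. Autoresonant (nonstationary) excitation of pendulums, Plutinos, plasmas, and other nonlinear oscillators. *Am. J. Phys.* 69, 2001.
13. H. Engler, H. G. Kaper, T. J. Kaper and T. Vo. Dynamical systems analysis of the Maasch–Saltzman model for glacial cycles. *Physica D* 359, 2017.
14. W. Tucker. A rigorous ODE solver and Smale's 14th problem. *Found. Comput. Math.* 2, 2002.
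15. S. Luzzatto, I. Melbourne and F. Paccaut. The Lorenz attractor is mixing. *Commun. Math. Phys.* 260, 2005.
16. V. Araújo, I. Melbourne and P. Varandas. Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps. *Commun. Math. Phys.* 340, 2015.
17. V. Araújo, M. J. Pacifico, E. R. Pujals and M. Viana. Singular-hyperbolic attractors are chaotic. *Trans. Amer. Math. Soc.* 361, 2009.
18. V. Araújo and I. Melbourne. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. *Ann. Henri Poincaré* 17, 2016.
19. J. Guckenheimer and P. Holmes. *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields.* Springer, 1983.
20. N. Ikeda and S. Watanabe. *Stochastic Differential Equations and Diffusion Processes*, 2nd edition. North-Holland, 1989.
21. D. Goluskin. Bounding averages rigorously using semidefinite programming: mean moments of the Lorenz system. *J. Nonlinear Sci.* 28, 2018.
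22. J. F. Alves, C. Bonatti and M. Viana. SRB measures for partially hyperbolic systems whose central direction is mostly expanding. *Invent. Math.* 140, 2000.
23. M. J. Pacifico, F. Yang and J. Yang. Equilibrium states for the classical Lorenz attractor and sectional-hyperbolic attractors in higher dimensions. arXiv:2209.10784, 2022.
24. O. Jenkinson. Ergodic optimization in dynamical systems. *Ergodic Theory Dynam. Systems* 39, 2019.
25. G. K. Eagleson. Some simple conditions for limit theorems to be mixing. *Theory Probab. Appl.* 21, 1976.
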